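\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Exact Expansion Threshold for Linearizing\\ an Overlapping Dynamical System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnsley, Harding and Vince stated that every overlapping dynamical system with two branches is conjugate to a system of constant slope computed from its critical itineraries. We show that this holds when the branches expand by more than the plastic number $1.3247\ldots$, and can fail at that value. For any number $N$ of branches we obtain (1) a necessary and sufficient condition on the critical itineraries for such a conjugacy and (2) the exact expansion threshold above which the conjugacy always exists. Above the threshold the conjugacy is unique, and the entropy comes from a simple zero of the kneading determinant. We also find, for every $N$, the exact thresholds for continuous piecewise monotone maps and for maps whose branches have arbitrary orientations.
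\end{abstract}

\section{Introduction}\label{secIntro}

Maps of constant slope are the standard models of one-dimensional dynamics. Parry \cite{parry} obtained a conjugacy to such a model under a transitivity hypothesis. Milnor and Thurston \cite{MT} obtained a semiconjugacy from positive entropy alone; for discontinuous maps see \cite{AM,preston,RT}. The semiconjugacy may collapse intervals, even when the map is uniformly expanding. This paper determines exactly how much expansion prevents the collapse.

Let $N\ge2$ and $0=q_0<q_1<\dots<q_N=1$, and write $I_i=[q_i,q_{i+1}]$. We consider maps $T:[0,1]\to[0,1]$ with
\[
T(x)=g_i(x)\qquad\text{for } x\in I_i,\quad 0\le i<N,
\]
where the {\bf branches} $g_i:I_i\to[0,1]$ are continuous and, for some $s>1$,
\begin{equation}\label{eqExp}
|g_i(x)-g_i(y)|\ge s\,|x-y|\qquad\text{for all } x,y\in I_i .
\end{equation}
Either adjacent branch may be used at the {\bf mask points} $q_1,\dots,q_{N-1}$. Such a map will be called a {\bf system} with {\bf expansion} $s$. No smoothness is assumed. A system is
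\begin{enumerate}
\item {\bf overlapping} if all branches increase, $g_0(0)=0$, $g_{N-1}(1)=1$, and $g_j(q_j)<g_{j-1}(q_j)$ at each mask point;
\item {\bf multimodal} if it is continuous and its branches alternately increase and decrease;
\item {\bf uniform} of slope $\mu>1$ if each branch is affine with slope $\pm\mu$;
\item {\bf linearizable} if it is topologically conjugate to a uniform system.
\end{enumerate}

The main theorem of Barnsley, Harding and Vince \cite[Theorem 6.5]{BHV} concerns overlapping systems with $N=2$ and critical itineraries $\alpha,\beta$. It states that the entropy is $-\ln r$, where $r$ is the least positive zero of $\sum(\beta_n-\alpha_n)t^n$, and that $T$ is conjugate to an explicit uniform system of slope $1/r$. The entropy formula is correct. The conjugacy requires a further hypothesis, as is implicit in the work of Glendinning \cite{G} and of Barnsley, Steiner and Vince \cite{BSV}. Example~\ref{exTwo} is a piecewise affine counterexample.

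Our main result, Theorem~\ref{thmMain}, corrects that theorem and extends it to every $N$. It gives a necessary and sufficient condition for the conjugacy in terms of the critical itineraries. It also shows that the condition is automatic when $s>s_N$, where $s_N$ is listed in Table~\ref{tab}, and that it can fail when $s=s_N$. The last two columns of the table solve the same extremal problem for multimodal systems and for all systems (Theorem~\ref{thmThreshold}).

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
$N$ & overlapping ($s_N$) & multimodal & all systems\\ \hline
odd & $(N+1)/2$ & $(N+1)/2$ & $(N+1)/2$\\
$2$ & $s^3=s+1$ & $\sqrt[3]{2}$ & $s^4=s^3+1$\\
$4$ & $1+\sqrt2$ & $2$ & $\zeta_2=1+\sqrt2$\\
$6$ & $(3+\sqrt{13})/2$ & $\zeta_3$ & $\zeta_3$\\
$8$ & $s=4+s/(s^2-1)$ & $4$ & $\zeta_4$\\
$2m\ge10$ & $s=m+1/(s-1)$ & $m$ ($m$ even), $\zeta_m$ ($m$ odd) & $\zeta_m$
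\end{tabular}
\caption{The thresholds. An equation stands for its unique root greater than $1$, and $\zeta_m$ is the positive root of $s=m+(m-1)/s$. Thus $s_2=1.3247\ldots$ and $s_8=4.2491\ldots$.}
\label{tab}
\end{table}

For two branches the answer can be given in terms of the iterated function system (IFS) formed by the inverse branches. If its contraction ratios are $a$ and $b$, then the fractal transformation to the uniform IFS is a homeomorphism, wherever the mask point is placed, provided that
\begin{equation}\label{eqAB}
ab\,\bigl(1+\max\{a,b\}\bigr)<1 .
\end{equation}
For every other pair $a,b\in(0,1)$ there is a counterexample.

The closest earlier results concern two branches. Glendinning \cite{G} characterized the linearizable Lorenz maps by their renormalizations (see also \cite{DS}), and \cite{BSV} characterizes the critical itineraries of maps with constant slope and one discontinuity. Cui and Ding \cite{CD} proved linearizability when both branches are affine and increasing. For nonlinear branches, the best sufficient condition we know that involves only the expansion is $s\ge\sqrt2$, which gives transitivity on the core interval \cite{raith}. The constant $s_2$ could also be extracted from \cite{G,BSV}, and $\sqrt[3]2$ corresponds to the familiar period three renormalization of unimodal maps. For more branches we know of no earlier determination of the thresholds, and our proof uses no classification of renormalizations.

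The determinant formula for the entropy and the semiconjugacy are known for every $N$ \cite{MT,preston,RT}; see \cite{GH} for Lorenz maps and \cite{oliveira} for a recent reduction of the determinant. Short proofs of these two facts are included because the rest of the argument uses their ingredients.

Section~\ref{secLaps} describes semiconjugacies by means of functions that we call rulers. Section~\ref{secItin} computes a ruler from the critical itineraries and decides when it is injective. Section~\ref{secCollapse} is the heart of the paper: it bounds the expansion of a system whose ruler collapses an interval. The examples of Section~\ref{secExamples} attain all of these bounds. The main theorems are stated and proved in Section~\ref{secMain}.

\section{Laps and Rulers}\label{secLaps}

Let $T$ be any system. An increasing homeomorphism $\chi$ of $[0,1]$ {\it linearizes} $T$ if all the maps $\chi\circ g_i\circ\chi^{-1}$ are affine with slope $\pm\mu$, for a single $\mu>1$. Such a $\chi$ exists exactly when $T$ is linearizable. Indeed, a decreasing conjugacy $\chi$ can be replaced by $1-\chi$, and a continuous monotone map that is piecewise affine with slopes $\pm\mu$ is affine.

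\begin{definition}
A point $x\in(0,1)$ is a {\bf cut point} of order $k\ge0$ and type $j$ if $T^k(x)$ is the mask point $q_j$ and no earlier iterate is a mask point. The cut points of order less than $n$ divide an open interval $J$ into its {\bf $n$-laps}. Their number is denoted by $\ell_n(J)$, and $\ell_n:=\ell_n((0,1))$.
\end{definition}

On an $n$-lap, $T^n$ is a fixed composition of branches, and this composition extends to the closure of the lap. Hence $\ell_n\ge s^n$, and
\begin{equation}\label{eqLap}
\ell_{n+k}(J)=\sum_{H}\ell_k(T^nH),
\end{equation}
where $H$ runs over the $n$-laps of $J$. In particular $\ell_{n+k}\le\ell_n\ell_k$, so
\[
\lambda:=\lim_{n\to\infty}\ell_n^{1/n}=\inf_n\ell_n^{1/n}\ge s .
\]
As in \cite{BHV}, the {\bf entropy} of $T$ is $\ln\lambda$. Put $r=1/\lambda$.

For $0<t<r$, let $\gamma_j(J,t)$ be the sum of $t^{\,\mathrm{order}(x)}$ over the cut points $x\in J$ of type $j$. Write $\gamma(J,t)=\sum_j\gamma_j(J,t)$ and $\gamma(t)=\gamma((0,1),t)$. Then
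\begin{equation}\label{eqGen}
1+t\,\gamma(J,t)=(1-t)\sum_{n\ge0}\ell_n(J)\,t^n .
\end{equation}
Since $\ell_n\ge\lambda^n$, we have $\gamma(t)\to\infty$ as $t\uparrow r$. Following \cite{MT}, define
\[
\phi_t(x)=\gamma((0,x),t)/\gamma(t).
\]

\begin{definition}
Let $\epsilon_i=\pm1$ be the orientation of $g_i$. A bounded function $\psi:[0,1]\to\R$ is {\bf scaling} if
\[
\psi(g_i(y))-\psi(g_i(x))=\epsilon_i\lambda\,\bigl(\psi(y)-\psi(x)\bigr)
\qquad\text{for all $i$ and all } x,y\in I_i .
\]
A {\bf ruler} is a nondecreasing scaling function with $\psi(0)=0$ and $\psi(1)=1$.
\end{definition}

\begin{lemma}\label{lemRuler}
Every ruler is continuous, and an injective ruler linearizes $T$. The functions $\phi_t$ converge pointwise along some sequence $t\uparrow r$, and every such limit is a ruler.
\end{lemma}

\begin{proof}
A ruler increases by at most $\lambda^{-n}$ on the closure of an $n$-lap, so it is continuous. If it is injective, then it is a homeomorphism, and the scaling identity says that it linearizes $T$.

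The $\phi_t$ are nondecreasing and fix $0$ and $1$, so Helly's selection theorem provides a limit. A single point contributes at most $1$ to $\gamma$, so any limit $\phi$ satisfies
\begin{equation}\label{eqInc}
\phi(y)-\phi(x)=\lim\gamma((x,y),t)/\gamma(t)\qquad(x<y).
\end{equation}
For an open interval $J\subset I_i$ we have $\gamma(J,t)=t\,\gamma(g_iJ,t)$. Therefore $\phi$ is scaling.
\end{proof}

The next lemma is a counting form of the estimate of Lasota and Yorke \cite{LY}. The length of an interval $J$ is written $|J|$.

\begin{lemma}\label{lemGrowth}
If $\chi$ linearizes $T$ with slope $\mu$, then $\mu=\lambda$, so that $\chi$ is a ruler. There is a constant $C$ such that, for every open interval $J$,
\begin{equation}\label{eqGrowth}
\ell_n(J)\ge\mu^n|\chi J|\quad\text{for all } n,
\qquad \limsup_{n\to\infty}\mu^{-n}\ell_n(J)\le C\,|\chi J| .
\end{equation}
Moreover,
\begin{enumerate}
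\item $\gamma(t)=O(1/(r-t))$ as $t\uparrow r$;
\item every limit of the $\phi_t$ as in Lemma~\ref{lemRuler} is injective;
\item for every scaling $\psi$ there is a $C_\psi$ with $|\psi(y)-\psi(x)|\le C_\psi|\chi(y)-\chi(x)|$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a change of coordinate, $\chi$ is the identity. An $n$-lap has length at most $\mu^{-n}$, which gives the first inequality. Choose $k$ with $\mu^k\ge4$, and let $\delta$ be the least length of a $k$-lap of $(0,1)$. Every open interval $H$ has $\ell_k(H)\le2+|H|/\delta$, so \eqref{eqLap} gives $\ell_{n+k}(J)\le2\ell_n(J)+\mu^n|J|/\delta$. Thus $a_n=\mu^{-n}\ell_n(J)$ satisfies $a_{n+k}\le a_n/2+|J|/(4\delta)$. This proves \eqref{eqGrowth} with $C=1/(2\delta)$.

It follows that $\mu=\lambda$ and that $\ell_n\le C'\lambda^n$ for some $C'$. Statement 1 now comes from \eqref{eqGen}. By \eqref{eqGen}, \eqref{eqInc} and \eqref{eqGrowth}, a limit $\phi$ has $\phi(y)-\phi(x)\ge(y-x)/C'$, which is statement 2. Finally, summing over the $n$-laps of $(x,y)$ gives $|\psi(y)-\psi(x)|\le2\sup|\psi|\cdot\lambda^{-n}\ell_n((x,y))$. Statement 3 follows on letting $n\to\infty$.
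\end{proof}

\begin{lemma}\label{lemUnique}
Assume that every ruler of $T$ is injective. Then there is exactly one ruler $\phi$, and every scaling function $\psi$ with $\psi(0)=0$ is a multiple of $\phi$.
\end{lemma}

\begin{proof}
Let $\phi$ be a ruler. By Lemma~\ref{lemGrowth} with $\chi=\phi$, the number
\[
M=\sup_{x<y}\frac{\psi(y)-\psi(x)}{\phi(y)-\phi(x)}
\]
is finite. The function $\eta=M\phi-\psi$ is scaling and nondecreasing, and $\eta(0)=0$. If $\eta(1)>0$, then $\eta/\eta(1)$ is a ruler, so it linearizes $T$. Applying Lemma~\ref{lemGrowth} to it gives a $C>0$ with $\phi(y)-\phi(x)\le C(\eta(y)-\eta(x))$ for $x<y$. Then $M\le M-1/C$, which is absurd. Hence $\psi=M\phi$. If $\psi$ is a ruler, then $M=1$.
\end{proof}

\section{The Critical Itineraries}\label{secItin}

In this section $T$ is overlapping. Let $T^+$ use the right branch at every mask point, and let $T^-$ use the left branch. The {\bf itinerary} $\tau^\pm(x)\in\{0,\dots,N-1\}^\infty$ lists the branches used along the orbit of $x$ under $T^\pm$. If $S$ is the shift, then $S\circ\tau^\pm=\tau^\pm\circ T^\pm$. By \eqref{eqExp}, two points that share an itinerary, of the same sign or not, are equal.

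\begin{definition}
The {\bf critical itineraries} are $\alpha^j=\tau^-(q_j)$ and $\beta^j=\tau^+(q_j)$ for $1\le j<N$. For $0\le i<N$, let $e_i\in\R^{N-1}$ be the row vector with $i$ ones followed by zeros, and put $\theta(\omega,t)=\sum_{n\ge0}e_{\omega_n}t^n$. The {\bf kneading matrix} $K(t)$ is the square matrix whose $j$th row is $\theta(\beta^j,t)-\theta(\alpha^j,t)$.
\end{definition}

The entries of $K$ are analytic in the unit disk. For $N=2$, $K(t)$ is the series $\sum(\beta_n-\alpha_n)t^n$ of \cite{BHV}. If $x$ is a cut point of order $k$ and type $j$, then $\tau^-(x)$ and $\tau^+(x)$ consist of a common word of length $k$ followed by $\alpha^j$ and $\beta^j$, respectively. Hence
\begin{equation}\label{eqJump}
\theta(\tau^+(x),t)-\theta(\tau^-(x),t)=t^k\cdot(\text{row $j$ of }K(t)).
\end{equation}
At all other points $\tau^+=\tau^-$. Let $\one$ be the column vector of ones. The following proposition is a version of results in \cite{MT,RT}.

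\begin{prop}\label{propModel}
The least positive zero of $\det K$ is $r$, and $K(t)^{-1}=O(\gamma(t))$ for $0<t<r$. The limit
\begin{equation}\label{eqV}
v=\lim_{t\uparrow r}\frac{K(t)^{-1}\one}{\one^{\mathsf T}K(t)^{-1}\one}
\end{equation}
exists, and $K(r)v=0$. Put
\begin{equation}\label{eqPi}
d_i=e_iv,\qquad \pi(\omega)=(1-r)\sum_{n\ge0}d_{\omega_n}r^n,\qquad p_j=\pi(\alpha^j)=\pi(\beta^j).
\end{equation}
Then $\phi:=\pi\circ\tau^-=\pi\circ\tau^+$ is equal to $\lim_{t\uparrow r}\phi_t$, and so is a ruler.
\end{prop}

\begin{proof}
Let $\Gamma(x,t)$ be the row vector with entries $\gamma_j((0,x),t)$. Modulo $t^n$, the series $\theta(\tau^-(\cdot),t)$ is constant on each $n$-lap of $(0,x)$, right endpoint included. It vanishes on the first lap, and its jumps are given by \eqref{eqJump}. Summing the jumps, we get
\begin{equation}\label{eqKnead}
\theta(\tau^-(x),t)=\Gamma(x,t)K(t)\qquad(0<t<r).
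\end{equation}
For $x$ in the interior of $I_i$ it follows that
\[
e_i=\theta(\tau^-(x),t)-t\,\theta(\tau^-(Tx),t)=\bigl(\Gamma(x,t)-t\,\Gamma(Tx,t)\bigr)K(t).
\]
Since $e_1,\dots,e_{N-1}$ is a basis, $K(t)$ is invertible and $K(t)^{-1}=O(\gamma(t))$.

Taking $x=1$ in \eqref{eqKnead} gives $\one^{\mathsf T}K(t)^{-1}\one=(1-t)\gamma(t)$. The quotient $v(t)$ in \eqref{eqV} is therefore bounded on $(0,r)$. It is meromorphic in the unit disk, so it has a limit $v$ at $r$, and the entries of $v$ sum to $1$. Since $K(t)v(t)=\one/((1-t)\gamma(t))\to0$, we have $K(r)v=0$ and $\det K(r)=0$. By \eqref{eqJump}, $\pi\circ\tau^-=\pi\circ\tau^+$. By \eqref{eqKnead}, $\phi_t(x)=(1-t)\,\theta(\tau^-(x),t)\,v(t)$, and this tends to $\pi(\tau^-(x))$.
\end{proof}

The map $\pi$ is the coding map of the uniform IFS $L_i(x)=rx+(1-r)d_i$, in which $d_0=0$ and $d_{N-1}=1$. So $\phi$ has the form of the fractal transformations of \cite{BHV}, and
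\begin{equation}\label{eqSemi}
\phi(x)=L_i\bigl(\phi(g_i(x))\bigr)\qquad\text{for } x\in I_i .
\end{equation}

\begin{prop}\label{propCrit}
The following statements are equivalent.
\begin{enumerate}
\item $T$ is linearizable.
\item $\phi$ is a homeomorphism.
\item If $\omega$ is a critical itinerary, $n\ge0$ and $\pi(S^n\omega)=p_j$, then $S^n\omega\in\{\alpha^j,\beta^j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1\Leftrightarrow2)$ This follows from Lemmas~\ref{lemRuler} and \ref{lemGrowth}.

$(2\Rightarrow3)$ The string $S^n\omega$ is an itinerary of some point $x$, and $\phi(x)=p_j=\phi(q_j)$ forces $x=q_j$.

$(3\Rightarrow2)$ Taking $n=0$ and comparing first symbols shows that the $p_j$ are distinct. So $q_j$ is the only mask point in the interval $\phi^{-1}(p_j)$, and it divides that interval into two closed, possibly degenerate, {\it halves}. If $\phi$ is constant on a subinterval of some $I_i$, then it is constant on the image under $g_i$. By \eqref{eqExp}, the successive images of a nondegenerate interval eventually meet a mask point. Hence, if $\phi$ is not injective, some half is nondegenerate.

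Let $H$ be a longest half. Say $H=[q_k,x]\subset I_k$; a left half is treated in the same way using $\alpha^k$. Let $H_1=g_k(H),H_2,\dots$ be its successive images, and let $H_n$ be the first of them to contain a mask point $q_j$. Then $H_n\subset\phi^{-1}(p_j)$, and the left endpoint of $H_n$ has itinerary $S^n\beta^k$. By statement 3 this endpoint is $q_j$. Thus $H_n$ lies in a half, although $|H_n|>|H|$. This is a contradiction.
\end{proof}

\section{Collapsed Intervals}\label{secCollapse}

Throughout this section, $T$ is a system with expansion $s$, and $\phi$ is a ruler of $T$ that is {\it not} injective. Each lemma gives an upper bound on $s$. The starting point is the classical observation that a longest interval in an invariant family must contain discontinuities or turning points; compare \cite{LiY}.

Put $p_i=\phi(q_i)$ for $0\le i\le N$. The formula $U_i\circ\phi=\phi\circ g_i$ defines an affine map $U_i:[p_i,p_{i+1}]\to[0,1]$ of slope $\epsilon_i\lambda$. Branch $i$ {\bf survives} if $p_i<p_{i+1}$, and otherwise it {\bf collapses} to $p_i$. The surviving branches form a uniform system $U$. The lengths of their images sum to $\lambda$, so at least $\lambda$ branches survive. The mask points of $U$ will be called {\bf breaks}, and all other points of $[0,1]$ {\bf regular}. The one-sided values at a break $b$ are written $U(b^-)$ and $U(b^+)$.

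The lengths of the fibers of $\phi$ are summable, so there is a longest fiber $\phi^{-1}(c)$. Define the {\bf weight}
\[
w(y)=|\phi^{-1}(y)|\,/\,|\phi^{-1}(c)|\in[0,1].
\]
Since $g_i$ maps $\phi^{-1}(y)\cap I_i$ into $\phi^{-1}(U_i(y))$,
\begin{equation}\label{eqWeight}
s\,w(y)\le\sum_{i\,:\;p_i\le y\le p_{i+1}}w(U_i(y)).
\end{equation}

\begin{lemma}\label{lemCount}
If $N=2m-1$, then $s\le m$. If $N=2m$ and $s>m$, then $m-1$ branches collapse to $c$, the other $m+1$ survive, and $c$ is a break.
\end{lemma}

\begin{proof}
Assume that $s>m$, and let $k$ branches collapse to $c$. For $y=c$ the sum in \eqref{eqWeight} has at most $k+2$ terms, so $k\ge m-1$. Since $\lambda\ge s$, at least $m+1$ branches survive, so $k\le N-m-1$. This is impossible if $N=2m-1$. If $N=2m$, then $k=m-1$. The sum then needs all $k+2$ terms, so $c$ is a break.
\end{proof}

For the rest of the section, $N=2m$ and $s>m$. By Lemma~\ref{lemCount}, inequality \eqref{eqWeight} reads
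\begin{align}
s\,w(y)&\le w(U(y)) &&\text{if $y$ is regular},\label{eqW1}\\
s\,w(b)&\le w(U(b^-))+w(U(b^+)) &&\text{if $b\ne c$ is a break},\label{eqW2}\\
s&\le m-1+w(U(c^-))+w(U(c^+)).\label{eqW3}
\end{align}
In particular, regular points have weight at most $1/s$, and every point other than $c$ has weight at most $2/s$. Below, ``by symmetry'' refers to conjugation by $x\mapsto1-x$.

\begin{lemma}\label{lemTwo}
Let $N=2$. Then $s^4\le s^3+1$. If $T$ is multimodal, then $s^3\le2$. If $g_0$ and $g_1$ increase and expand by at least $1/a$ and $1/b$, respectively, where $a,b\in(0,1)$, then $ab(1+\max\{a,b\})\ge1$. In particular, $s\le s_2$ when both branches increase.
\end{lemma}

\begin{proof}
The only break is $c$. Let $l_\pm$ be the least $l\ge1$ with $U^{l-1}(U(c^\pm))=c$, or $\infty$ if there is none. By \eqref{eqW1}, $w(U(c^\pm))\le s^{1-l_\pm}$. So \eqref{eqW3} gives
\begin{equation}\label{eqReturn}
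1\le s^{-l_-}+s^{-l_+},
\end{equation}
and both $l_\pm$ are finite. Translate the interval so that $c=0$, and put $A=U(c^-)$ and $B=U(c^+)$. A nonzero point that is mapped to $0$ has absolute value $|A|/\lambda$ or $|B|/\lambda$. Considering the larger of $|A|$ and $|B|$, we see that $(l_-,l_+)\ne(2,2)$.

We claim that $l_-=1$ implies $l_+\ge4$. No branch of $U$ maps its domain into itself, so $A=0$ forces $U(x)=-\lambda x$ for $x<0$. If also $B=0$, this formula would hold on the whole interval, which is impossible. So $B\ne0$, and the only nonzero preimage of $0$ is the positive point $|B|/\lambda$. It differs from $B$, so $l_+\ne2$. If $B<0$, then $U(B)=\lambda|B|$. If $B>0$, then the right branch, having a zero, is $B-\lambda x$, and $U(B)<0$. In neither case is $U(B)=|B|/\lambda$, so $l_+\ne3$. This proves the claim, and by symmetry $l_+=1$ implies $l_-\ge4$.

Since $s^{-2}+s^{-3}\le s^{-1}+s^{-4}$, inequality \eqref{eqReturn} now gives $s^4\le s^3+1$. If $T$ is multimodal, then $A=B$, so $l_-=l_+\ge3$ and $s^3\le2$.

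If both branches increase, then $B<0<A$, again because no branch maps its domain into itself. The argument for \eqref{eqWeight} gives $1\le a\,w(A)+b\,w(B)$, together with $w(y)\le a\,w(U(y))$ for $y<0$ and $w(y)\le b\,w(U(y))$ for $y>0$. With $M=\max\{a,b\}$ we obtain
\[
1\le ab\,(M^{l_--2}+M^{l_+-2})\le ab\,(1+M).
\]
Taking $a=b=1/s$ gives $s^3\le s+1$.
\end{proof}

For $m\ge2$ there is a competition. The weights are large only if the breaks return quickly to $c$, but quick returns shorten the images of the branches and so lower $\lambda$. To measure this, define the {\bf deficit} of a surviving branch with domain $J$ to be $1-|U(J)|=1-\lambda|J|\ge0$. The deficits sum to
\[
D=m+1-\lambda<1,
\]
and we note that
\begin{equation}\label{eqD}
(\lambda+1)D=m+1-\lambda(\lambda-m).
\end{equation}

\begin{lemma}\label{lemAll}
Let $m\ge2$. Then $s\le\zeta_m$. If $m$ is even, then $T$ is not multimodal.
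\end{lemma}

\begin{proof}
Suppose that $T$ is multimodal and $m$ is even. The two surviving branches at $c$ have indices that differ by $m$, so they have the same orientation. By continuity they agree at $c$. Then $U$ has at most $m$ affine pieces, contrary to $\lambda>m$.

Now suppose that $s>\zeta_m$. Then $\lambda(\lambda-m)>m-1$, so $D<2/(\lambda+1)$ by \eqref{eqD}. We first show that $U(c^-)$ and $U(c^+)$ are not both $c$. Otherwise, assume by symmetry that $c\le\frac12$. The images of the two branches adjacent to $c$ have $c$ as an endpoint, so both deficits are at least $c$. The left one is also at least $1-\lambda c$. Hence
\[
D\ge\max\{2c,\ 1-(\lambda-1)c\}\ge2/(\lambda+1),
\]
a contradiction. Therefore \eqref{eqW3} gives $s\le m+2/s$. For $m\ge3$ this contradicts $s>\zeta_m$.

Let $m=2$, and let $p$ be the other break, with $p<c$ by symmetry. By \eqref{eqW3}, $w(U(c^-))+w(U(c^+))\ge s-1>1+1/s$. So both of $U(c^\pm)$ have weight greater than $1/s$, and they lie in $\{p,c\}$. One of them is $p$, so $w(p)>1/s$. Since $2/s<1$, inequality \eqref{eqW2} shows that one of $U(p^\pm)$ lies in $\{p,c\}$. It is not $U(p^+)$, because the middle branch would then map $[p,c]$ into itself. So it is $U(p^-)$.

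Each of the three branches thus has an image with an endpoint in $\{p,c\}$, and hence of length at most $L=\max\{c,1-p\}$. One of $[0,c]$ and $[p,1]$ has length $L$, and it is the union of the domains of two branches. Hence $\lambda L\le2L$, contrary to $\lambda>2$.
\end{proof}

\begin{lemma}\label{lemIncr}
If $m\ge3$ and all branches increase, then $s\le s_{2m}$.
\end{lemma}

\begin{proof}
The deficit of an increasing branch is its value at the left end plus $1$ minus its value at the right end. Therefore
\begin{equation}\label{eqTerms}
D=U(0)+\bigl(1-U(1)\bigr)+\sum_{b\text{ a break}}\Bigl[\bigl(1-U(b^-)\bigr)+U(b^+)\Bigr].
\end{equation}
All terms are nonnegative and $D<1$, so
\begin{equation}\label{eqOrder}
U(b_1^+)<U(b_2^-)\qquad\text{for all breaks $b_1,b_2$, distinct or not.}
\end{equation}
In particular, at most one of the two values at a break is $c$. Let $X=\max_{y\ne c}w(y)$. From \eqref{eqW1}--\eqref{eqW3} we get $sX\le1+X$ and
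\begin{equation}\label{eqX}
s\le m+X\le m+\frac1{s-1}.
\end{equation}
This proves the lemma for $m\ge5$.

Let $m\in\{3,4\}$, and assume that $s>s_{2m}$. In both cases $s>m+1/s$. Hence $\lambda(\lambda-m)>1$, and \eqref{eqD} gives
\begin{equation}\label{eqSmall}
D<m/(\lambda+1).
\end{equation}
Since $X\le1/(s-1)<\frac12$, inequality \eqref{eqW3} shows that one of $U(c^\pm)$ is $c$. By symmetry let $U(c^-)=c$, and put $y=U(c^+)$. Then $y<c$ and $w(y)\ge s-m>1/s$. Let $\mathcal B$ be the set of breaks $b\ne c$ with $U(b^-)=c$. By \eqref{eqOrder}, no value $U(b^+)$ equals $c$. So every point outside $\mathcal B\cup\{c\}$ has weight at most $\max\{1,2X\}/s=1/s$. Therefore $y\in\mathcal B$. Put $z=U(y^+)$ and $u=1-c$.

In \eqref{eqTerms}, mark the terms $1-U(b^-)=u$ for $b\in\mathcal B\cup\{c\}$, the term $U(c^+)=y$, and the term $U(y^+)=z$. Let $P\ge0$ and $R\ge0$ be the unmarked parts of the deficits of the first and last branches of $U$. The first branch has domain inside $[0,y]$, and the marked part of its deficit is $0$ or $u$. The last has domain inside $[c,1]$, and its marked part is $0$ or $y$. Thus
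\begin{equation}\label{eqPR}
\begin{gathered}
D\ge(\#\mathcal B+1)u+y+z+P+R,\\
P\ge1-u-\lambda y,\qquad R\ge1-y-\lambda u .
\end{gathered}
\end{equation}
Let $k\in\{2,3\}$ with $k\le\#\mathcal B+1$, and set
\[
\rho=\frac{\lambda-k}{\lambda^2-1},\qquad\sigma=\frac{k\lambda-1}{\lambda^2-1}.
\]
Both numbers lie in $[0,1]$ because $\lambda>3$. They satisfy $\rho+\lambda\sigma=k$ and $\lambda\rho+\sigma=1$. So \eqref{eqPR} yields
\[
D\ge ku+y+\rho P+\sigma R\ge\rho+\sigma=\frac{k+1}{\lambda+1}.
\]
For $m=3$, the choice $k=2$ contradicts \eqref{eqSmall}. For $m=4$, the choice $k=3$ would contradict \eqref{eqSmall} if $\#\mathcal B\ge2$. We are left with $m=4$ and $\mathcal B=\{y\}$, in which case $X=w(y)$.

We claim that $z$ is regular and $U(z)\ne c$. If not, then either the domain of the first branch lies in $[0,z]$, or $z$ lies in that domain and $U(0)=c-\lambda z$. Either way $P\ge1-u-\lambda z$. With $y'=\min\{y,z\}$ we then have $P\ge1-u-\lambda y'$, and so
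\[
D\ge2u+y+y'+\frac{2}{\lambda+1}(P+R)\ge\frac4{\lambda+1}+\frac{\lambda-1}{\lambda+1}(y-y')\ge\frac4{\lambda+1}.
\]
This contradicts \eqref{eqSmall} and proves the claim.

Now $w(z)\le X/s$ by \eqref{eqW1}, and \eqref{eqW2} at $y$ gives $sX\le1+X/s$. Thus $X\le s/(s^2-1)$. By \eqref{eqX}, $s\le4+s/(s^2-1)$, contrary to $s>s_8$.
\end{proof}

\section{Extremal Systems}\label{secExamples}

For each entry of Table~\ref{tab} we construct a piecewise affine system with that expansion which is not linearizable. Each system is built on a convenient interval and then rescaled to $[0,1]$. In each case we suppose that $\chi$ linearizes it with slope $\mu$, write $\|J\|=|\chi J|$, and reach a contradiction.

\begin{example}[Two increasing branches]\label{exTwo}
Let $0<b\le a<1$ with $ab(1+a)=1$. Take consecutive intervals
\[
A_1,\ G_1,\ A_2,\ G_2,\ F,\ G_3,\ A_3
\quad\text{of lengths}\quad a^2,\ a^2,\ a,\ a,\ 1,\ 1,\ b .
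\]
The mask point $q$ divides $F$ into a left part $F^-$ of length $ab$ and a right part $F^+$ of length $a^2b$. Define increasing branches, affine on each piece, by
\begin{align*}
g_0&:\quad A_1\to A_2,\quad G_1\to G_2,\quad A_2\to F,\quad G_2\to G_3,\quad F^-\to A_3,\\
g_1&:\quad F^+\to A_1,\quad G_3\to G_1\cup A_2\cup G_2,\quad A_3\to F .
\end{align*}
Then $g_0$ has slope $1/a$, and $g_1$ has slopes $1/b$ and $a^2+2a>1/b$. Extend $g_0$ to the left with slope $1/a$, and $g_1$ to the right with slope $1/b$, until each reaches a fixed point. After rescaling, this is an overlapping system with $0<g_1(q)<g_0(q)<1$, as required in \cite{BHV}.

Following $F^\pm$ back to $F$ gives $\|F\|=(\mu^{-2}+\mu^{-3})\|F\|$, so $\mu^{-2}+\mu^{-3}=1$. On the other hand,
\[
\|G_3\|=\mu^{-1}\bigl(\|G_1\|+\|A_2\|+\|G_2\|\bigr)=(\mu^{-2}+\mu^{-3})\|G_3\|+\mu^{-1}\|A_2\| .
\]
Thus $\|A_2\|=0$, a contradiction. The choice $a=b=1/s_2$ gives expansion $s_2$.

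In this example $\alpha=01\,\overline{100}$, $\beta=100\,\overline{01}$, and
\[
K(t)=\frac{(1-t)(1-t^2-t^3)^2}{(1-t^2)(1-t^3)} .
\]
So $r$ is a double zero, a phenomenon found by Glendinning and Hall \cite{GH}. The string $S^3\beta=\overline{01}$ precedes $\alpha$ lexicographically, yet $\pi(\overline{01})=\pi(\alpha)=(1-r)/r^2$. The strict inequality of \cite[Lemma 6.2]{BHV} therefore fails here.
\end{example}

\begin{example}[Integer thresholds]\label{exInt}
Let $m\ge2$ and $k\in\{m,m+1\}$. Cut $A=[0,\frac12]$ into $m$ equal pieces and map each affinely onto $A$, the last one increasingly. Cut $B=[\frac12,1]$ into $k$ equal pieces. Map the first affinely and increasingly onto $B$, and the others affinely onto $[0,1]$. The two pieces at $\frac12$ form one branch, so $N=m+k-1\in\{2m-1,2m\}$, and the expansion is $m$. The remaining orientations can be chosen to make the system overlapping, or to make it multimodal. From $\mu\|A\|=m\|A\|$ we get $\mu=m$. But $\mu\|B\|=\|B\|+k-1>m\|B\|$, since $\|B\|<1$.
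\end{example}

\begin{example}[The thresholds $\zeta_m$]\label{exZeta}
Let $m\ge2$ and $s=\zeta_m<m+1$. Take consecutive intervals $A,F,B$ of lengths $1,1,s$. All the pieces below are mapped affinely. Map $A$ decreasingly onto $B$. Cut $F$ into $m+1$ equal pieces, and map each onto the subinterval of length $s/(m+1)$ at the right end of $F$, the first decreasingly and the last increasingly. Map the initial unit subinterval of $B$ increasingly onto $B$. Cut the rest of $B$ into $m-1$ equal pieces, and map each onto $A\cup F\cup B$. These last pieces have absolute slope $(s+2)(m-1)/(s-1)>s$. At each endpoint of $F$ the two adjacent pieces form one branch, so there are $2m$ branches and the expansion is $s$. For odd $m$, alternating orientations make the system multimodal.

The restriction to $F$ is uniform of slope $s$. Applying \eqref{eqGrowth} to the interior of $F$, once for the restriction and once for the whole system, gives $\mu=s$. Then $\|A\|=\|B\|/s$, and
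\[
s\|B\|=\|B\|+(m-1)\bigl(\|A\|+\|F\|+\|B\|\bigr)=s\|B\|+(m-1)\|F\|,
\]
a contradiction.
\end{example}

The remaining examples are made by inserting intervals along finite orbits, in the manner of Denjoy. Let $V$ be a uniform system of slope $\nu$, with branches $V_i$. Let $Y$ be a finite set containing a mask point $c$, and let $Z$ consist of $Y$, the mask points and the two endpoints. Assume that each of $Y$ and $Z$ contains all one-sided images of its points. The components of the complement of $Z$ will be called {\it gaps}. Suppose that $k\ge0$ is an integer, that $1<s\le\nu$, and that $w:Y\to(0,\infty)$ satisfies
\begin{equation}\label{eqIns}
s\,w(y)=\sum_{i\,:\;y\in\operatorname{dom}V_i}w(V_i(y))+
\begin{cases}k\,w(c)&\text{if } y=c,\\ 0&\text{if } y\ne c.\end{cases}
\end{equation}

Replace each $y\in Y$ by an interval $F_y$ of length $w(y)$, and define $T$ as follows. A gap $H$ is mapped affinely, with the orientation of $V$, onto the interval formed by $V(H)$ and the $F_y$ with $y\in V(H)$. The interval $F_y$ is cut into one piece for each branch $V_i$ at $y$, in order. This piece has length $w(V_i(y))/s$, and is mapped affinely onto $F_{V_i(y)}$ with the orientation of $V_i$. Between the two such pieces of $F_c$ lie $k$ further pieces of length $w(c)/s$, each mapped affinely and increasingly onto $F_c$. By \eqref{eqIns} the lengths add up correctly.

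Each branch of $V$ becomes a continuous monotone branch of $T$, and $k$ new branches appear in $F_c$. The absolute slope is $s$ on each $F_y$ and at least $\nu$ on the gaps. So $T$ has expansion $s$.

\begin{lemma}\label{lemIns}
If $\nu>s$, then $T$ is not linearizable. The same holds for $\nu=s$ if, for every gap $H$, the image $V(H)$ either meets $Y$ or contains a gap whose image meets $Y$.
\end{lemma}

\begin{proof}
The numbers $\|F_y\|$ satisfy \eqref{eqIns} with $\mu$ in place of $s$. Comparing the two sets of equations where $\|F_y\|/w(y)$ is largest, and where it is smallest, gives $\mu=s$. Let the gap $H$ minimize $\|H\|/|H|$. Summing over the gaps $H'$ in $V(H)$,
\[
s\|H\|=\sum_{H'\subset V(H)}\|H'\|+\sum_{y\in Y\cap V(H)}\|F_y\|\ \ge\ \frac{\|H\|}{|H|}\,|V(H)|=\nu\|H\| .
\]
Hence $s=\nu$, the image $V(H)$ misses $Y$, and every gap in $V(H)$ is also a minimizer. The images of those gaps therefore miss $Y$ as well. This contradicts the hypothesis.
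\end{proof}

\begin{example}[Overlapping systems with $N=2m\ge4$]\label{exEven}
Let $s=s_{2m}$, $k=m-1$, and
\[
y=\frac1{\nu+1},\qquad c=1-y=\nu y,\qquad z=\frac y\nu,\qquad w(c)=1 .
\]
We specify $V$, which has $m+1$ increasing branches, by listing their images from left to right. The only requirement is that the lengths of the images sum to $\nu$. In each case the first branch is $x\mapsto\nu x$ and the last mask point is $1-(1-y)/\nu=c$, with $V(c^-)=c$ and $V(c^+)=y$.

\smallskip
(a) For $m=2,3$ the images are $[0,1]$ taken $m-1$ times, then $[0,c]$ and $[y,1]$. The requirement $\nu=m-1+2c$ is met by $\nu=\zeta_m$. The point $y$ is interior to the first branch, and $V(y)=c$. Take $Y=\{y,c\}$ and $w(y)=1/s$. If $m=3$, then $\nu>s$. If $m=2$, then $\nu=s$, and the gaps $(0,y)$, $(y,1/\nu)$, $(1/\nu,c)$, $(c,1)$ have images $(0,c)$, $(c,1)$, $(0,c)$, $(y,1)$. So the second hypothesis of Lemma~\ref{lemIns} holds.

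\smallskip
(b) For $m=4$ the images are $[0,c]$, $[z,1]$, $[0,1]$, $[0,c]$, $[y,1]$. The requirement is $2+3c-z-\nu=0$. The left side is positive at $\nu=4.3$ and negative at $\nu=5$, so there is a solution $\nu>4.3>s$. The first mask point is $y$, with $V(y^-)=c$, $V(y^+)=z$ and $V(z)=y$. Take $Y=\{z,y,c\}$, $w(y)=s/(s^2-1)$ and $w(z)=1/(s^2-1)$.

\smallskip
(c) For $m\ge5$ the images are $[0,c]$, $[y,1]$, then $[0,1]$ taken $m-3$ times, then $[0,c]$, $[y,1]$. The requirement $\nu=m-3+4c$ is equivalent to $\nu=m+(m-3)/\nu$. Its positive root exceeds $s$, because $(m-3)/s\ge2/s>1/(s-1)$. The first mask point is $y$, with $V(y^-)=c$ and $V(y^+)=y$. Take $Y=\{y,c\}$ and $w(y)=1/(s-1)$.

\smallskip
In all three cases the points of $Z\setminus Y$ are sent to $0$ or $1$. Equation \eqref{eqIns} at $c$ is $s=m+w(y)$, which is the equation for $s_{2m}$. At the other points of $Y$ it is immediate. The resulting system has $2m$ increasing branches, fixes both endpoints, and jumps down at every mask point. It is thus overlapping with expansion $s_{2m}$, and by Lemma~\ref{lemIns} it is not linearizable.
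\end{example}

\begin{example}[The other two-branch thresholds]\label{exOther}
Here $k=0$. First let $\nu^3=\nu^2+1$ and $s^4=s^3+1$, so that $\nu=1.465\ldots>s=1.380\ldots$. On $[1-\nu,1]$, let $V(x)=-\nu x$ to the left of $c=0$ and $V(x)=1-\nu x$ to the right. Then $0^-\mapsto0$ and $0^+\mapsto1\mapsto1-\nu\mapsto1/\nu\mapsto0$. Give the points $1,\ 1-\nu,\ 1/\nu,\ 0$ the weights $s^{-3},s^{-2},s^{-1},1$. Equation \eqref{eqIns} holds, and Lemma~\ref{lemIns} applies.

Next let $\nu=(1+\sqrt5)/2$, $s=\sqrt[3]2$, $c=\nu^{-2}$ and $V(x)=1-\nu|x-c|$ on $[0,1]$. Then $c\mapsto1\mapsto0\mapsto c$. Give the points $1,0,c$ the weights $s^{-2},s^{-1},1$. Again Lemma~\ref{lemIns} applies, and this time $T$ is multimodal.
\end{example}

\section{Entropy and Conjugacy above the Threshold}\label{secMain}

\begin{theorem}\label{thmThreshold}
Fix $N\ge2$ and one of the three classes in Table~\ref{tab}, and let $s^*$ be the corresponding entry.
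\begin{enumerate}
\item If a system in the class has $N$ branches and expansion $s>s^*$, then all of its rulers are injective, and exactly one increasing homeomorphism linearizes it.
\item The class contains a piecewise affine system with $N$ branches and expansion $s^*$ that is not linearizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that some ruler is not injective. For odd $N$, Lemma~\ref{lemCount} gives $s\le s^*$. For $N=2m$ we have $s>s^*\ge m$, so Lemmas~\ref{lemTwo}, \ref{lemAll} and \ref{lemIncr} apply. They give a contradiction in each case; the overlapping case $N=4$ is covered by Lemma~\ref{lemAll}, since $s_4=\zeta_2$. Thus all rulers are injective. By Lemmas~\ref{lemRuler} and \ref{lemUnique} there is exactly one ruler, and it linearizes the system. By Lemma~\ref{lemGrowth} every linearizing homeomorphism is a ruler. Statement 2 is supplied by Examples~\ref{exTwo}, \ref{exInt}, \ref{exZeta}, \ref{exEven} and \ref{exOther}.
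\end{proof}

\begin{theorem}\label{thmMain}
Let $T$ be an overlapping system with $N$ branches and expansion $s$. Let $r$ be the least positive zero of $\det K$, so that the entropy of $T$ is $-\ln r$. Let $v$, $d_i$, $\pi$ and $p_j$ be given by \eqref{eqV} and \eqref{eqPi}, and put $p_0=0$ and $p_N=1$.
\begin{enumerate}
\item $T$ is linearizable if and only if, for every critical itinerary $\omega$, every $n\ge0$ and every $1\le j<N$,
\[
\pi(S^n\omega)=p_j\quad\Longrightarrow\quad S^n\omega\in\{\alpha^j,\beta^j\}.
\]
In that case $\phi=\pi\circ\tau^\pm$ is a homeomorphism that conjugates $T$ to the uniform system with branches
\[
U_i(x)=\frac{x-(1-r)d_i}{r},\qquad p_i\le x\le p_{i+1}.
\]
\item If $s>s_N$, then $T$ is linearizable, and $\phi$ is the only increasing homeomorphism that linearizes it. Moreover $r$ is a simple zero of $\det K$, and $v$ is the only solution of $K(r)v=0$ whose entries sum to $1$.
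\item If $N=2$, and $g_0,g_1$ expand by at least $1/a,1/b$ for some $a,b\in(0,1)$ satisfying \eqref{eqAB}, then the conclusions of statement 2 hold.
\item Both hypotheses are optimal. There is a nonlinearizable overlapping system with $N$ branches and expansion $s_N$ for every $N$. There is also one with two branches expanding by at least $1/a,1/b$ for every pair $a,b\in(0,1)$ that violates \eqref{eqAB}.
\end{enumerate}
\end{theorem}

\begin{proof}
The entropy formula is contained in Proposition~\ref{propModel}. Statement 1 follows from Proposition~\ref{propCrit} and \eqref{eqSemi}.

Under the hypothesis of statement 2 or 3, every ruler is injective, by Theorem~\ref{thmThreshold} or Lemma~\ref{lemTwo}. By Lemmas~\ref{lemRuler}--\ref{lemUnique}, $\phi$ is then the unique linearizing homeomorphism. Suppose that $K(r)v'=0$. By \eqref{eqJump}, the bounded function $\psi(x)=(1-r)\,\theta(\tau^\pm(x),r)\,v'$ does not depend on the sign. It vanishes at $0$ and satisfies
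\[
\psi(x)=(1-r)\,e_iv'+r\,\psi(g_i(x))\qquad\text{for } x\in I_i,
\]
so it is scaling. By Lemma~\ref{lemUnique}, $\psi=M\phi$ for some $M$. Comparison with \eqref{eqSemi} gives $e_iv'=Me_iv$ for all $i$, that is, $v'=Mv$. The kernel of $K(r)$ is therefore one-dimensional, so the adjugate of $K(r)$ is nonzero. By Proposition~\ref{propModel} and Lemma~\ref{lemGrowth},
\[
\frac{\operatorname{adj}K(t)}{\det K(t)}=K(t)^{-1}=O\Bigl(\frac1{r-t}\Bigr)\qquad\text{as } t\uparrow r .
\]
Hence the zero of $\det K$ at $r$ is simple.

The first part of statement 4 is in Theorem~\ref{thmThreshold}. For the second, assume by symmetry that $a\ge b$, so that $ab(1+a)\ge1$. Then $b_0=1/(a+a^2)$ is at most $b$, and Example~\ref{exTwo} for the pair $(a,b_0)$ is the required system.
\end{proof}

\end{document}
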